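\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rank}}

\title{The Optimal Sample Complexity of Testing\\ the Independent Set Property in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grigorescu, Nasa and Seth recently showed that $\widetilde O\big(\frac{q\rho^{2q-3}}{\varepsilon^2(q-2)!^2}\big)$ sampled vertices suffice to test whether a $q$-uniform hypergraph on $n$ vertices has an independent set of size $\rho n$ or is $\varepsilon$-far from having one. We determine the sample complexity of this problem up to a constant factor, simultaneously in $q$, $\rho$ and $\varepsilon$. For $\rho\le 1/2$ and $\varepsilon\le 0.99\rho^q/q!$ it is
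\[
\Theta\left(\frac{q\,\rho^{2q-1}\ln^2(1/\rho)}{\varepsilon^2\,(q-1)!^2}\right),
\]
and we obtain matching bounds for $1/2<\rho\le1$ as well. Both the upper and the lower bound are new even for graphs, where the answer is $\Theta(\rho^3\ln^2(1/\rho)/\varepsilon^2)$. The upper bound combines an interpolation argument with randomized containers. The lower bound is built from symplectic graphs.
\end{abstract}

\section{Introduction}

How many random vertices of a dense hypergraph must one inspect to tell whether it has a large independent set? Let $H=(V,E)$ be a $q$-uniform hypergraph on $n$ vertices, where $q\ge2$. Let $0<\rho\le1$, and assume throughout that $\rho n$ is an integer. The hypergraph has the \emph{$\rho$-independent set property} if some set of $\rho n$ vertices spans no edge. It is \emph{$\varepsilon$-far} from the property if every such set spans at least $\varepsilon n^q$ edges.

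An \emph{$\varepsilon$-tester} with sample size $s$ sees the subhypergraph induced by a uniformly random set of $\min(s,n)$ vertices. With probability at least $2/3$, it must accept if $H$ has the property and reject if $H$ is $\varepsilon$-far. The \emph{sample complexity} is the least $s$ for which a tester exists for every $n$.

For graphs the problem goes back to Goldreich, Goldwasser and Ron \cite{GGR}, whose tester uses $\widetilde O(\rho/\varepsilon^4)$ vertices. Feige, Langberg and Schechtman \cite{FLS} proved the bounds $\widetilde O(\rho^4/\varepsilon^3)$ and $\widetilde\Omega(\rho^3/\varepsilon^2)$. Blais and Seth \cite{BS} matched the latter up to a power of $\ln(1/\varepsilon)$ using graph containers, and Seth \cite{Seth} made their tester tolerant.

For hypergraphs, Langberg \cite{Lan} gave an upper bound of $\widetilde O(2^qq!\rho^{2q}/\varepsilon^3)$ and a lower bound of $\widetilde\Omega(\rho^{2q-1}/(q!^2\varepsilon^2))$. The best bounds so far are those of Grigorescu, Nasa and Seth \cite{GNS}:
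\begin{equation}\label{eq:old}
\widetilde O\left(\frac{q\rho^{2q-3}}{\varepsilon^2(q-2)!^2}\right)
\qquad\text{and}\qquad
\Omega\left(\frac{\rho^{2q-1}}{\varepsilon^2(q-1)!^2}\right).
\end{equation}
(The lower bounds should be read with $\rho$ bounded away from $1$.) These differ by a factor of about $q^3/\rho^2$, apart from logarithms. The optimal dependence on $\rho$ is posed as an open problem in \cite{GNS}, where it is also shown that the container lemma of that paper cannot deliver it.

In related work, Bender and Krauthgamer \cite{BK} and Bei and Wu \cite{BW} very recently showed that $O(\varepsilon^{-2})$ sampled vertices suffice to estimate, respectively, dense Max-Cut and dense Max-CSPs of fixed arity and alphabet size. A rate of $\varepsilon^{-2}$ without logarithms thus has a precedent when the other parameters are constants. Our concern is the joint dependence on all three parameters, and we do not use those results.

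\subsection{Our Results}

We use the notation
\[
\gamma=\frac{q!\,\varepsilon}{\rho^q},\qquad \beta=1-\rho,\qquad L=\ln(e/\rho).
\]
Being $\varepsilon$-far means, essentially, that every set of $\rho n$ vertices has edge density at least $\gamma$. Such hypergraphs exist only if $\gamma<1$.

\begin{theorem}\label{thm:main}
Fix $\gamma_0<1$. For all $q\ge2$, $0<\rho\le1$ and $0<\gamma\le\gamma_0$, the sample complexity of testing the $\rho$-independent set property is $\Theta(s_*)$, where
\[
s_*=\frac{L^2}{\rho}\,(1+q\beta)\,\frac q\gamma\left(1+\frac{q\beta}{\gamma}\right).
\]
The constant in the upper bound is absolute, and the constant in the lower bound depends only on $\gamma_0$.
\end{theorem}

For $\rho\le1/2$ this reads
\[
s_*=\Theta\left(\frac{q^3\ln^2(1/\rho)}{\rho\gamma^2}\right)
=\Theta\left(\frac{q\,\rho^{2q-1}\ln^2(1/\rho)}{\varepsilon^2(q-1)!^2}\right).
\]
So neither bound in \eqref{eq:old} is tight. The upper bound drops by a factor of $q^2/\rho^2$ and loses all logarithms in $q$ and $1/\gamma$. The lower bound rises by a factor of $q\ln^2(1/\rho)$.

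For $\rho\ge1/2$ there are three regimes. The sample complexity has order $q^3\beta^2/\gamma^2$ when $\beta\ge1/q$, order $q^2\beta/\gamma^2$ when $\gamma/q\le\beta\le1/q$, and order $q/\gamma$ when $\beta\le\gamma/q$.

The lower bound holds even for adaptive algorithms that touch at most $s$ vertices. The proof of the upper bound also gives some tolerance at no extra cost.

\begin{theorem}\label{thm:tol}
A sample of $O(s_*)$ vertices suffices to distinguish $\varepsilon$-far hypergraphs from those in which some $\rho n$ vertices span at most $\varepsilon n^q/\big(40\binom{30q}{q}\big)$ edges.
\end{theorem}

For graphs the ratio of the two distances is a constant, compared with $O(\ln^4(1/\varepsilon))$ in \cite{Seth}.

\subsection{Overview of Techniques}

We analyze the natural tester, which looks for an independent set making up a $\rho$ fraction of the sample. In this overview, assume $\rho\le1/2$.

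\subsubsection{The Container Approach}

The container method originates with Kleitman and Winston \cite{KW}. It assigns to each independent set a short \emph{fingerprint}, which determines a \emph{container} holding that set. In \cite{BS,BS2,GNS} the fingerprint is chosen greedily until the container has density noticeably below $\rho$. A union bound over fingerprints then shows that no container receives a $\rho$ fraction of the sample. We keep this last principle but replace the greedy construction by the following two steps.

\subsubsection{First Step: Interpolation}

Suppose that the sample has a large independent set $I$. We gradually replace the uniform distribution on $I$ by a distribution that is spread over at least $\rho n$ vertices of $H$, and we track the probability that $30q$ random draws contain an edge. This probability starts at $0$. If $H$ is far, it ends at $\gamma/2$ or more.

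The derivative is governed by $f(v)$, the probability that adding $v$ to the draws creates their first edge. We remove mass from $I$ fifteen times as fast as we add new mass. As a result, it is enough to find $\rho n$ vertices on which the average of $f$ is at most $15$ times its average on $I$, plus a small multiple of $\gamma/q$. This multiplicative slack is what allows us to avoid extra logarithms.

The interpolation is in the spirit of the hybrid argument of \cite{GGR} and the continuous greedy method \cite{CCPV}. The probability that a random set is independent also drives the containers of Campos and Samotij \cite{CS}.

\subsubsection{Second Step: Randomized Containers}

If there were no such set of vertices, then a random container that discards vertices with large $f$ would hold a larger fraction of the sample than of $V$. As in \cite{Seth}, the container only needs to hold most of $I$. In the critical case its fingerprint consists of about $L$ tuples of about $q$ random vertices each. Because these vertices are random, each costs only $\ln(1/\rho)$ in the union bound. This leads to the requirement $\rho s(\gamma/q)^2\gtrsim qL^2$.

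Approximating an average by a random vote follows \cite{SFBL}, and the change of measure that replaces the union bound is the PAC-Bayesian one \cite{McA}.

\subsubsection{The Lower Bound}

Langberg's example has a single independent set of density just below $\rho$. Ours has $\exp(\Theta(qL^2))$ of them, and a tester cannot notice when a random one is slightly enlarged. The factor $L^2$ comes from counting isotropic subspaces; subspaces similarly produce an extra logarithm in the sparse recovery bound of \cite{BLLMR}. Indistinguishability follows from the standard $\chi^2$ method for mixtures \cite{IS}.

\section{New Container Lemma}\label{sec:containers}

Let $\mu$ be the uniform distribution on $V$, and $\mu_U$ the uniform distribution on $U\subseteq V$. Put
\[
\cP=\{\nu:\ \nu\text{ is a probability distribution on $V$ with }\nu\le\mu/\rho\}.
\]
The sample is a sequence $X=(x_1,\dots,x_s)$ of independent draws from $\mu$. For nonempty $I\subseteq[s]$, let $\hat\mu_I$ be the law of $x_i$ for a uniform $i\in I$, and let $\hat\mu=\hat\mu_{[s]}$. We write $\nu(f)=\sum_v\nu(v)f(v)$, and we set
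\[
M=30q,\qquad D=2+M\ln(1/\rho).
\]
Nothing in this section requires $H$ to be far from the property.

\subsection{The Container Procedure}

A \emph{probe} is a list of $M-1$ entries, each of which is an index in $[s]$, a vertex of $V$, or a blank. Given $X$, a probe names a set $T\subseteq V$, consisting of its vertex entries and the vertices $x_i$ for its index entries $i$. The probe \emph{blocks} $v$ if $T$ is independent and $T\cup\{v\}$ is not.

Call $(I,\nu)$ \emph{admissible} if $I\subseteq[s]$, $|I|\ge\rho s$ and $\nu\in\cP$. For $\lambda\in[0,1]$, let $\pi(\lambda,I,\nu)$ be the law of a probe whose entries are chosen independently as follows. An entry is a uniform index from $I$ with probability $1-\lambda$, a vertex drawn from $\nu$ with probability $\lambda/15$, and a blank otherwise. The reference law $\pi_\lambda=\pi(\lambda,[s],\mu)$ does not depend on $X$, and every admissible pair satisfies
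\begin{equation}\label{eq:density}
\pi(\lambda,I,\nu)\le\rho^{-M}\pi_\lambda\quad\text{pointwise}.
\end{equation}

Given an integer $b\ge1$ and a sequence of probes, we build containers $C_1\supseteq C_2\supseteq\cdots$ in rounds.
\begin{enumerate}
\item Round $r$ reads the next $b$ probes. A vertex receives one \emph{strike} in this round if at least one of these probes blocks it.
\item The container $C_r$ consists of the vertices that, for every $r'\le r$, received at most $r'/3$ strikes in the first $r'$ rounds.
\end{enumerate}
The first $rb$ probes are the fingerprint of $C_r$. Note that $C_r$ depends on $X$ only through the $x_i$ whose indices occur in its fingerprint.

\begin{proposition}[Survival Bounds]\label{prop:survive}
Fix $X$. Suppose that the probes are independent and identically distributed, and that each blocks $v$ with probability $f(v)$. Then for every $r\ge1$:
\begin{enumerate}
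\item[(a)] $\Pr[v\notin C_r]\le3bf(v)$;
\item[(b)] if $bf(v)\le2$, then $\Pr[v\notin C_r]\ge\frac25bf(v)$;
\item[(c)] if $bf(v)\ge1$, then $\Pr[v\in C_r]\le e^{-r/6}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The strike indicators of $v$ are independent Bernoulli variables with a common mean $g$, where $1-e^{-bf(v)}\le g\le bf(v)$. Their running averages form a reverse martingale. By Doob's maximal inequality, one of these averages exceeds $1/3$ with probability at most $3g$, which gives (a). For (b), a strike in the first round removes $v$, and $1-e^{-y}\ge2y/5$ on $[0,2]$. For (c), Hoeffding's inequality bounds the probability of at most $r/3$ strikes by $\exp(-2r(1-1/e-1/3)^2)\le e^{-r/6}$.
\end{proof}

\subsection{Proof of the New Container Lemma}

The lemma says that if a large part of the sample is rarely blocked, then so is an equally large part of $V$.

\begin{lemma}[New Container Lemma]\label{lem:container}
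Let $\eta=2^{-J-2}$ for an integer $J\ge0$, and let $s\ge72ML/(\rho\eta^2)$. There is a function $W_\lambda(X)\ge0$, continuous in $\lambda\in[0,1]$ and with $\E_XW_\lambda(X)\le1$ for each $\lambda$, such that the following holds.

Fix any $X$, any $\lambda$ and any admissible $(I,\nu)$. Let $f(v)$ be the probability that a probe from $\pi(\lambda,I,\nu)$ blocks $v$. Then some set $U$ of $\rho n$ vertices satisfies
\[
\mu_U(f)\le15\,\hat\mu_I(f)+65\eta\beta+\frac{180L\,\big(2D+\ln(1+W_\lambda(X))\big)}{\eta\rho s}.
\]
\end{lemma}

\begin{proof}
For $0\le j\le J$, put $\eta_j=2^j\eta\le1/4$ and $r_j=\lceil6\ln(1/\rho)\rceil+9j+1$. Then
\[
e^{-r_j/6}\le\rho4^{-j},\qquad j+1\le r_j\le9(j+1)L.
\]
Let $b^*=\lceil1/(\rho\eta)\rceil$. For $1\le b\le b^*$, the fingerprint of $C_{r_j}$ has $t_j=r_jb$ probes. Since $J+1\le1/\eta$ and $b^*\le2/(\rho\eta)$, the hypothesis on $s$ gives
\begin{equation}\label{eq:short}
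Mt_j\le s/4.
\end{equation}

\emph{Definition of $W_\lambda$.} Let $C=C_{r_J}$, and partition $V\setminus C$ into the layers
\[
\Lambda_0=V\setminus C_{r_0},\qquad \Lambda_j=C_{r_{j-1}}\setminus C_{r_j}\quad(1\le j\le J).
\]
Let $p_j=\mu(\Lambda_j)$, and let $B_j\subseteq[s]$ be the set of indices occurring in the first $t_j$ probes. Define
\[
Y_{b,j}=\eta_j\sum_{i\notin B_j}\big(p_j-\one[x_i\in\Lambda_j]\big)-\eta_j^2\,s\,p_j(1-p_j).
\]
Fix the probes and condition on $(x_i)_{i\in B_j}$. This determines $\Lambda_j$, and the other $x_i$ remain independent and uniform. Since $e^y\le1+y+y^2$ for $|y|\le1$, we get $\E_Xe^{Y_{b,j}}\le1$. Hence
\[
W_\lambda(X)=\sum_{b=1}^{b^*}\sum_{j=0}^J2^{-b-j-1}\,\E_{\pi_\lambda}e^{Y_{b,j}},
\]
where the probes are drawn independently from $\pi_\lambda$, has expectation at most $1$. It is a polynomial in $\lambda$.

Now fix $X,\lambda,I,\nu$ and write $W=W_\lambda(X)$. From here on, $\E$ is the expectation over independent probes from $\pi(\lambda,I,\nu)$. By Jensen's inequality, \eqref{eq:density} and $b+j+1\le2t_j$,
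\begin{equation}\label{eq:change}
\E Y_{b,j}\le t_jM\ln(1/\rho)+\ln(2^{b+j+1}W)\le t_j\big(D+\ln(1+W)\big).
\end{equation}

\emph{Choice of $U$ and $b$.} Let $U$ consist of $\rho n$ vertices with the smallest values of $f$, and let $\theta=\max_Uf$. Take $b=\min(\lceil1/\theta\rceil,b^*)$, where $1/0=\infty$. Put
\[
\alpha=\E\mu(U\setminus C),\qquad z_j=\E\mu(C_{r_j}\setminus U).
\]
We claim that
\begin{equation}\label{eq:az}
\alpha\ge\tfrac25\rho b\,\mu_U(f),\qquad z_j\le\rho\beta(4^{-j}+\eta b).
\end{equation}
The first bound follows from Proposition~\ref{prop:survive}(b), because $bf\le2$ on $U$. For the second, if $b=\lceil1/\theta\rceil$ then $bf\ge1$ outside $U$, and part (c) applies. Otherwise $\rho\eta b\ge1$, and we use the trivial bound $z_j\le\beta$.

\emph{Comparing the sample with $V$.} Since $|I|\ge\rho s$, Proposition~\ref{prop:survive}(a) gives $\E\hat\mu(C)\ge\rho(1-3b\hat\mu_I(f))$. Also $\E\mu(C)=\rho-\alpha+z_J$. Therefore
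\begin{equation}\label{eq:lower}
\E[\hat\mu(C)-\mu(C)]\ge\alpha-3\rho b\,\hat\mu_I(f)-z_J.
\end{equation}
On the other hand, $\hat\mu(C)-\mu(C)=\sum_j(p_j-\hat\mu(\Lambda_j))$. The definition of $Y_{b,j}$ and the bound $|B_j|\le Mt_j$ give
\[
p_j-\hat\mu(\Lambda_j)\le\frac{Y_{b,j}}{\eta_js}+\eta_jp_j(1-p_j)+\frac{Mt_j}{s}p_j.
\]
Let $a_j=\mu(\Lambda_j\cap U)$, so that $\sum_j\E a_j=\alpha$ and $p_j\le a_j+\beta$. By \eqref{eq:short} and $M\beta\le D$, the last term is at most $a_j/4+t_jD/(\eta_js)$. For the middle term we use
\begin{align*}
p_0(1-p_0)&\le a_0+\beta\mu(C_{r_0})\le a_0+\beta\big(\rho+\mu(C_{r_0}\setminus U)\big),\\
p_j(1-p_j)&\le a_j+\mu(C_{r_{j-1}}\setminus U)\qquad(j\ge1).
\end{align*}
Summing over $j$, and using $\eta_j\le1/4$ and \eqref{eq:change}, we obtain
\begin{equation}\label{eq:upper}
\E[\hat\mu(C)-\mu(C)]\le\frac\alpha2+\eta\beta(\rho+z_0)+\sum_{j=1}^J\eta_jz_{j-1}
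+\frac{2D+\ln(1+W)}{s}\sum_{j=0}^J\frac{t_j}{\eta_j}.
\end{equation}

\emph{Collecting terms.} By \eqref{eq:az}, together with $4^{-J}\le4\eta$ and $\sum_j\eta_j\le1/2$,
\[
z_J\le5\eta\rho\beta b,\qquad \eta\beta(\rho+z_0)\le3\eta\rho\beta b,\qquad
\sum_{j=1}^J\eta_jz_{j-1}\le5\eta\rho\beta b.
\]
Moreover, $\sum_jt_j/\eta_j\le(9Lb/\eta)\sum_{j\ge0}(j+1)2^{-j}=36Lb/\eta$. Combining \eqref{eq:az}, \eqref{eq:lower} and \eqref{eq:upper} yields
\[
\frac15\rho b\,\mu_U(f)\le\frac\alpha2\le3\rho b\,\hat\mu_I(f)+13\eta\rho\beta b+\frac{36Lb\,(2D+\ln(1+W))}{\eta s}.
\]
Multiplying by $5/(\rho b)$ completes the proof.
\end{proof}

\section{Upper Bound on Sample Complexity}\label{sec:upper}

For a distribution $\nu$ on $V$, let
\[
\phi(\nu)=q!\sum_{e\in E}\prod_{v\in e}\nu(v)
\]
be the probability that $q$ independent draws from $\nu$ form an edge. By definition, $H$ is $\varepsilon$-far if and only if $\phi(\mu_U)\ge\gamma$ whenever $|U|=\rho n$. Pipage rounding \cite{AS} extends this to all of $\cP$.

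\begin{lemma}\label{lem:round}
If $H$ is $\varepsilon$-far, then $\phi(\nu)\ge\gamma$ for every $\nu\in\cP$.
\end{lemma}

\begin{proof}
Suppose that $\nu(u)$ and $\nu(v)$ both lie strictly between $0$ and $1/(\rho n)$. Replace them by $\nu(u)+h$ and $\nu(v)-h$. Since $\phi$ is multilinear with nonnegative coefficients, it is concave in $h$. So we can move one of the two coordinates to $0$ or $1/(\rho n)$, within $\cP$, without increasing $\phi$. As $\rho n$ is an integer, repeating this step ends at some $\mu_U$ with $|U|=\rho n$.
\end{proof}

Let $\xi$ be a nonnegative measure on $V$ of total mass at most $1$. A draw from $\xi$ equals $v$ with probability $\xi(v)$ and is blank with the remaining probability. Let $Q(\xi)$ be the probability that the vertices obtained in $M$ independent draws contain an edge. This is a polynomial in $\xi$. The product rule gives
\begin{equation}\label{eq:gradient}
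\frac{\partial Q}{\partial\xi(v)}=M\Pr[\,T\text{ is independent and }T\cup\{v\}\text{ is not}\,],
\end{equation}
where $T$ is the set obtained in $M-1$ draws.

\begin{proposition}\label{prop:sound}
There is an absolute constant $K$ with the following property. If $H$ is $\varepsilon$-far and $s\ge Ks_*$, then with probability at least $19/20$, every $I\subseteq[s]$ with $|I|\ge\rho s$ satisfies $Q(\hat\mu_I)\ge\gamma/4$.
\end{proposition}

\begin{proof}
Let $\eta$ be the largest power of $2$ such that $\eta\le1/4$ and $1040q\beta\eta\le\gamma$. Then $1/\eta=O(1+q\beta/\gamma)$. Since $\ln(1/\rho)\le\beta L$, we have $D\le30L(1+q\beta)$. Also $1+q\beta/\gamma\le(1+q\beta)/\gamma$. So for large enough $K$,
\begin{equation}\label{eq:s}
s\ge\frac{72ML}{\rho\eta^2}\qquad\text{and}\qquad s\ge\frac{11520\,qLD}{\eta\rho\gamma}.
\end{equation}
Take $W_\lambda$ from Lemma~\ref{lem:container}. By Markov's inequality, $\int_0^1W_\lambda(X)\,d\lambda\le20$ with probability at least $19/20$. Fix such an $X$. By concavity,
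\[
\int_0^1\ln(1+W_\lambda(X))\,d\lambda\le\ln21\le2D.
\]

Fix $I$ with $|I|\ge\rho s$, and define
\[
\Psi(\lambda)=\min_{\nu\in\cP}Q\Big((1-\lambda)\hat\mu_I+\frac{\lambda}{15}\nu\Big).
\]
Then $\Psi(0)=Q(\hat\mu_I)$. At $\lambda=1$, the number of non-blank draws is binomial with mean $2q$. By Chebyshev's inequality, it is at least $q$ with probability at least $1-2q/(q+1)^2\ge1/2$. Lemma~\ref{lem:round} therefore gives $\Psi(1)\ge\gamma/2$.

The function $\Psi$ is a minimum of uniformly Lipschitz functions, so it is Lipschitz. Let $\lambda\in(0,1)$ be a point where it is differentiable. Let $\nu$ attain the minimum at $\lambda$, and put $\xi=(1-\lambda)\hat\mu_I+\lambda\nu/15$. The probability in \eqref{eq:gradient} is exactly the blocking probability $f(v)$ for $\pi(\lambda,I,\nu)$. Let $U$ be the set provided by Lemma~\ref{lem:container}. For small $h>0$, the distribution $(\lambda\nu+h\mu_U)/(\lambda+h)$ lies in $\cP$, and so
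\[
\Psi(\lambda+h)\le Q\big(\xi+h(\mu_U/15-\hat\mu_I)\big).
\]
Letting $h\to0$ gives $\Psi'(\lambda)\le2q\big(\mu_U(f)-15\hat\mu_I(f)\big)$. We apply Lemma~\ref{lem:container} and integrate over $\lambda$:
\[
\Psi(1)-\Psi(0)\le130q\eta\beta+\frac{1440\,qLD}{\eta\rho s}\le\frac\gamma8+\frac\gamma8,
\]
by the choice of $\eta$ and \eqref{eq:s}. Hence $\Psi(0)\ge\gamma/4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
A uniformly random set of $s$ vertices can simulate $s$ independent draws. Indeed, when $j$ distinct vertices have been used, repeat a uniform one of them with probability $j/n$, and otherwise take a random unused member of the set.

Let $s=\lceil Ks_*\rceil$. The tester draws $X$ and accepts if and only if $\{x_i:i\in I\}$ is independent for some $I\subseteq[s]$ with $|I|\ge\rho s$. Such an $I$ has $Q(\hat\mu_I)=0$. By Proposition~\ref{prop:sound}, an $\varepsilon$-far hypergraph is accepted with probability at most $1/20$.

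Greenberg and Mohri \cite{GM} proved that $\Pr[\mathrm{Bin}(s,\rho)\ge\rho s]>1/4$ whenever $\rho>1/s$. So a hypergraph with the property is accepted with probability at least $1/4$. A constant number of repetitions brings both error probabilities below $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tol}]
Now accept if and only if some $I$ with $|I|\ge\rho s$ has $Q(\hat\mu_I)<\gamma/4$. This can be decided from the sample. Far hypergraphs are again accepted with probability at most $1/20$.

Suppose that $|U|=\rho n$ and $\phi(\mu_U)\le\gamma/\big(40\binom Mq\big)$, and let $I=\{i:x_i\in U\}$. Then $|I|\ge\rho s$ with probability at least $1/4$. Given $I$, the vertices $x_i$ with $i\in I$ are independent and uniform in $U$. A $q$-tuple with a repeated index is never an edge, so a union bound gives
\[
\E[Q(\hat\mu_I)\mid I]\le\binom Mq\phi(\mu_U)\le\gamma/40.
\]
By Markov's inequality, the tester accepts with probability at least $\frac14\cdot\frac9{10}$. We amplify as before.
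\end{proof}

\section{Lower Bound on Sample Complexity}\label{sec:lower}

Fix a prime $\ell$ with $\gamma_0\le(1-1/\ell)^3$. In this section, implied constants depend only on $\ell$. Put $\gamma'=\gamma/(1-1/\ell)^2\le1-1/\ell$, and let
\[
(m,\delta)=
\begin{cases}
\big(\lfloor q/12\rfloor,\ 4\ell\gamma'/\lfloor q/12\rfloor\big)&\text{if }q\ge96\ell,\\
(1,\ \gamma')&\text{otherwise.}
\end{cases}
\]
In both cases $m=\Theta(q)$, $\delta=\Theta(\gamma/q)$ and $\delta\le1-1/\ell$. Further, let
\[
\rho_0=(1-\delta)\rho,\qquad d=\lfloor\log_\ell(1/\rho_0)\rfloor,\qquad
k=\max\big(1,\lfloor e^{m\beta/8}/\ell\rfloor\big).
\]

\subsection{The Construction}

The set of \emph{labels} is $\Omega=\{\dagger\}\cup([m]\times\F_\ell^{2d})$. It carries the distribution
\[
p(j,x)=\frac{\rho_0}{m\ell^d},\qquad p(\dagger)=1-\rho_0\ell^d.
\]
If $p(\dagger)=0$, we delete $\dagger$. Equip $\F_\ell^{2d}$ with the symplectic form $\omega((u,y),(u',y'))=u\cdot y'-u'\cdot y$. Two labels $(j,x)$ and $(j',x')$ \emph{clash} if $j=j'$ and $\omega(x,x')\ne0$. A collection of labels is \emph{consistent} if it contains neither $\dagger$ nor a clashing pair. For any symmetric matrices $R_1,\dots,R_m\in\F_\ell^{d\times d}$, the set
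\begin{equation}\label{eq:A}
A=\{(j,(u,R_ju)):j\in[m],\ u\in\F_\ell^d\}
\end{equation}
is consistent and has $p(A)=\rho_0$.

A \emph{type} is an element of $\Omega^k$. An assignment of types to $n$ vertices defines a hypergraph: a $q$-set is an edge if and only if its labels are inconsistent in every one of the $k$ coordinates. We consider two random assignments.

\begin{itemize}
\item \textsc{No}: the types are drawn independently from $p^{\otimes k}$.
\item \textsc{Yes}: choose a uniform coordinate $a\in[k]$ and independent uniform symmetric matrices $R_1,\dots,R_m$, and let $A$ be as in \eqref{eq:A}. Draw all labels independently, using $p$ in the coordinates other than $a$. In coordinate $a$ use
\[
p_A=p\cdot\left(1+\tau\,\frac{\one_A-\rho_0}{\rho_0(1-\rho_0)}\right),
\qquad\text{where }\tau=\min(2\rho\delta,\,1-\rho_0).
\]
\end{itemize}

In a \textsc{Yes} instance, the vertices whose $a$-th label lies in $A$ form an independent set. Since $p_A(A)=\rho_0+\tau$ either exceeds $\rho$ or equals $1$, a \textsc{Yes} instance has the property with probability $1-o(1)$ as $n\to\infty$.

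\subsection{The \textsc{No} Instances Are Far}

\begin{lemma}\label{lem:clash}
Let $\nu$ be a distribution on $\Omega$, and let $\Delta=1-\rho_0\sum_{o\in\Omega}\nu(o)^2/p(o)$.
\begin{enumerate}
\item[(a)] If $m=1$, then two independent draws from $\nu$ are inconsistent with probability at least $(1-1/\ell)\Delta$.
\item[(b)] For any $m$, the probability that $6m$ independent draws from $\nu$ are consistent is at most $e^{-m\Delta/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\{j\}\times\F_\ell^{2d}$ the $j$-th part, and put
\[
y_j=m\sum_x\nu(j,x),\qquad \sigma_j=m^2\ell^d\sum_x\nu(j,x)^2.
\]
Then $\sum_jy_j=m(1-\nu(\dagger))$ and $\sum_j\sigma_j\le m(1-\Delta)$.

For a nontrivial additive character $\chi$ of $\F_\ell$, the matrix $(\chi(\omega(x,x')))_{x,x'}$ has orthogonal rows of Euclidean norm $\ell^d$. Its operator norm is therefore $\ell^d$. Expand $\one[\omega=0]=\ell^{-1}\sum_\chi\chi(\omega)$. It follows that, when $y_j>0$, two draws conditioned to lie in part $j$ clash with probability at least
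\begin{equation}\label{eq:clash}
(1-1/\ell)(1-\sigma_j/y_j^2).
\end{equation}
In (a), the probability of inconsistency is thus at least
\[
1-y_1^2+(1-1/\ell)(y_1^2-\sigma_1)\ge(1-1/\ell)(1-\sigma_1)\ge(1-1/\ell)\Delta.
\]

For (b), let $c_j=\frac12\max(0,1-\sigma_j/y_j^2)$ if $y_j\ge1/2$, and $c_j=0$ otherwise. Condition on the parts in which the draws land, and suppose that no draw is $\dagger$ and that $n_j$ draws land in part $j$. Applying \eqref{eq:clash} to disjoint pairs, the probability of consistency is at most
\[
\prod_j(1-c_j)^{\lfloor n_j/2\rfloor}\le\exp\Big(\frac12\sum_jc_j\Big)\prod_je^{-c_jn_j/2}.
\]
Now average over the choice of parts. We use $e^{-c/2}\le1-c/3$ on $[0,1]$, and $c_j/2\le c_jy_j$. The probability of consistency is at most
\[
\exp\Big(\frac12\sum_jc_j\Big)\Big(1-\nu(\dagger)-\frac1{3m}\sum_jc_jy_j\Big)^{6m}
\le\exp\Big(-6m\nu(\dagger)-\sum_jc_jy_j\Big).
\]

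Finally, we claim that $4c_jy_j\ge2y_j-1-\sigma_j$. For $y_j<1/2$ the right side is negative. For $1/2\le y_j\le2$ we have $4c_jy_j\ge y_j^2-\sigma_j\ge2y_j-1-\sigma_j$. For $y_j>2$ we have $4c_jy_j\ge2y_j-2\sigma_j/y_j\ge2y_j-\sigma_j$. Summing the claim over $j$ gives $\sum_jc_jy_j\ge m(\Delta-2\nu(\dagger))/4$, which proves (b).
\end{proof}

\begin{proposition}\label{prop:far}
A \textsc{No} instance is $\varepsilon$-far with probability $1-o(1)$ as $n\to\infty$.
\end{proposition}

\begin{proof}
For a distribution $\nu$ on $\Omega^k$, let $G(\nu)$ be the probability that $q$ independent draws are inconsistent in every coordinate. We first show that
\begin{equation}\label{eq:G}
G(\nu)\ge(1-1/\ell)\gamma'\qquad\text{whenever }\nu\le p^{\otimes k}/\rho.
\end{equation}
Let $g$ be the density of $\nu$ with respect to $p^{\otimes k}$, and let $g_a$ be the density of its $a$-th marginal. In $L^2(p^{\otimes k})$, the functions $g_a-1$ are the projections of $g-1$ onto mutually orthogonal subspaces. Hence
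\[
\sum_a\|g_a-1\|^2\le\|g-1\|^2\le1/\rho-1.
\]
The $a$-th marginal has $\Delta_a=1-\rho_0\|g_a\|^2$ in Lemma~\ref{lem:clash}. Choose $a_0$ to maximize $\|g_a\|$. Then $\Delta_{a_0}\ge1-\rho_0/\rho=\delta$. Every other $a$ has $\|g_a\|^2\le(1+\rho)/(2\rho)$, and so $\Delta_a\ge\beta/2$.

If $q<96\ell$, then $m=k=1$, and \eqref{eq:G} follows from Lemma~\ref{lem:clash}(a). Otherwise $12m\le q$, and we apply part (b) twice. The first $6m$ draws are inconsistent in all coordinates other than $a_0$ with probability at least $1-(k-1)e^{-m\beta/8}\ge1-1/\ell$. Independently, the next $6m$ draws are inconsistent in coordinate $a_0$ with probability at least
\[
1-e^{-m\delta/4}=1-e^{-\ell\gamma'}\ge\gamma',
\]
where we used $\gamma'\le1-1/\ell$. This proves \eqref{eq:G}.

Let $\hat p$ be the empirical distribution of the $n$ types. Any set $U$ of $\rho n$ vertices has a type distribution $\nu\le\hat p/\rho$, and $\phi(\mu_U)\ge G(\nu)-q^2/(\rho n)$. As $n\to\infty$, $\hat p$ converges in probability to $p^{\otimes k}$. The function $G$ is continuous on a compact simplex, and $(1-1/\ell)\gamma'>\gamma$. So with probability $1-o(1)$, all these sets $U$ satisfy $\phi(\mu_U)\ge\gamma$.
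\end{proof}

\subsection{The Two Distributions Are Hard to Distinguish}

Put $\zeta=(d+1)^2/100$.

\begin{lemma}\label{lem:rank}
If $R$ is a uniform symmetric $d\times d$ matrix over $\F_\ell$ and $0\le z\le\zeta$, then
\[
\E\exp(z\ell^{-\rk R})\le1+5z/\zeta.
\]
\end{lemma}

\begin{proof}
A fixed $i$-dimensional subspace lies in $\ker R$ with probability $\ell^{-id+i(i-1)/2}$, and there are at most $4\ell^{i(d-i)}$ such subspaces. Taking $i=\lceil d/2\rceil$ gives $\Pr[\rk R<d/2]\le4\cdot2^{-d^2/8}$. Since $(d+1)^22^{-d/2}\le7$ and $\zeta\le(d^2+1)/50$,
\[
\E\exp(\zeta\ell^{-\rk R})\le\exp(\zeta2^{-d/2})+4\cdot2^{-d^2/8}e^{\zeta}\le e^{0.07}+4e^{0.02}\le6.
\]
The lemma follows by convexity in $z$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Consider a tester that touches at most $s$ vertices, and reveal to it their types. Given the hidden choice of $(a,A)$, the types are independent and identically distributed. So the law of the revealed sequence does not depend on how the tester selects its vertices. Let
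\[
\kappa=\frac{s\tau^2}{\rho_0(1-\rho_0)},\qquad c=\frac1{500\ell},
\]
and suppose that $\kappa\le c\zeta(1+m\beta)$. In particular, $\kappa/m\le\zeta$.

The likelihood ratio of \textsc{Yes} to \textsc{No} on $s$ types is $k^{-1}\sum_aZ_a$. Here $Z_a=\E_A\prod_{i=1}^s(p_A/p)(o_{i,a})$, and $o_{i,a}$ is the $a$-th label of the $i$-th vertex. Under \textsc{No}, the $Z_a$ are independent and identically distributed with mean $1$. For independent copies $A,A'$,
\[
\E Z_1^2=\E_{A,A'}\left(1+\tau^2\,\frac{p(A\cap A')-\rho_0^2}{\rho_0^2(1-\rho_0)^2}\right)^{s}
\le\E_{A,A'}\exp\left(\kappa\,\frac{p(A\cap A')}{\rho_0}\right),
\]
where we used $(x-\rho_0)/(1-\rho_0)\le x$ for $x=p(A\cap A')/\rho_0\le1$. Now
\[
\frac{p(A\cap A')}{\rho_0}=\frac1m\sum_{j=1}^m\ell^{-\rk(R_j-R_j')},
\]
and the matrices $R_j-R_j'$ are independent and uniform. Lemma~\ref{lem:rank} gives $\E Z_1^2\le e^{5\kappa/\zeta}\le e^{5c(1+m\beta)}$.

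By convexity, $e^{5cy}-1\le40c\,(e^{y/8}-1)$ for $y\ge0$. Also $k\ge e^{m\beta/8}/(2\ell)$. So the $\chi^2$-divergence between the two laws is
\[
\frac{\E Z_1^2-1}{k}\le80c\ell e^{1/8}\le\frac15,
\]
and their total variation distance is at most $\frac12\sqrt{1/5}<1/4$. But a \textsc{Yes} instance has the property with probability $1-o(1)$, and Proposition~\ref{prop:far} says that a \textsc{No} instance is far with probability $1-o(1)$. A tester would separate the two laws by $1/3-o(1)$, which is impossible for large $n$.

Every tester therefore has $\kappa>c\zeta(1+m\beta)$. Since $\rho_0\ge\rho/\ell$, $1-\rho_0\ge(\beta+\delta)/2$ and $\tau\le2\rho\delta$, this gives
\[
s>c\zeta(1+m\beta)\,\frac{\beta+\delta}{8\ell\rho\delta^2}.
\]
Finally, $\zeta=\Omega(L^2)$, $m=\Theta(q)$ and $\delta=\Theta(\gamma/q)$, so the right side is $\Omega(s_*)$.
\end{proof}

\begin{remark}
The constant in the lower bound must depend on $\gamma_0$. A far hypergraph has edge density at least $\gamma$. So if $q$ and $\rho$ are fixed and $\gamma$ is close enough to $1$, a sample of $O(q/\rho)$ vertices induces a complete hypergraph with high probability. Under the property, a sample of that size is likely to contain an independent $q$-set. In this extreme case $O(q/\rho)$ vertices suffice.
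\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} A. Ageev and M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.} 8, 2004.
\bibitem{BW} X. Bei and W. Wu. The optimizer's windfall: bounding hindsight gain under random restrictions. arXiv:2611.03468, 2026.
\bibitem{BK} I. Bender and R. Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.
\bibitem{BS2} E. Blais and C. Seth. New graph and hypergraph container lemmas with applications in property testing. \emph{STOC}, 2024.
\bibitem{BS} E. Blais and C. Seth. Testing graph properties with the container method. \emph{SIAM J. Comput.}, 2025.
\bibitem{BLLMR} J. B{\l}asiok, P. Lopatto, K. Luh, J. Marcinek and S. Rao. An improved lower bound for sparse reconstruction from subsampled Hadamard matrices. \emph{FOCS}, 2019.
\bibitem{CCPV} G. C\u{a}linescu, C. Chekuri, M. P\'al and J. Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.} 40, 2011.
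\bibitem{CS} M. Campos and W. Samotij. Towards an optimal hypergraph container lemma. arXiv:2408.06617, 2024.
\bibitem{FLS} U. Feige, M. Langberg and G. Schechtman. Graphs with tiny vector chromatic numbers and huge chromatic numbers. \emph{SIAM J. Comput.} 33, 2004.
\bibitem{GGR} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 1998.
\bibitem{GM} S. Greenberg and M. Mohri. Tight lower bound on the probability of a binomial exceeding its expectation. \emph{Statist. Probab. Lett.} 86, 2014.
\bibitem{GNS} E. Grigorescu, S. Nasa and C. Seth. Testing the independent set property in hypergraphs. arXiv:2607.13011, 2026.
\bibitem{IS} Yu. Ingster and I. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{KW} D. Kleitman and K. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
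\bibitem{Lan} M. Langberg. Testing the independence number of hypergraphs. \emph{RANDOM}, 2004.
\bibitem{McA} D. McAllester. Some PAC-Bayesian theorems. \emph{Machine Learning} 37, 1999.
\bibitem{SFBL} R. Schapire, Y. Freund, P. Bartlett and W. S. Lee. Boosting the margin: a new explanation for the effectiveness of voting methods. \emph{Ann. Statist.} 26, 1998.
\bibitem{Seth} C. Seth. A tolerant independent set tester. arXiv:2503.21441, 2025.
\end{thebibliography}

\end{document}
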